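# A sharp three-halves law for compressive multistatic inverse scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of point scatterers on a lattice from Born data for $p$ random incident directions and $n$ random observation directions. For $n=p$, known guarantees that hold for all targets at once allow at most order $n$ scatterers. We prove that basis pursuit stably recovers all targets with $n^{3/2}$ scatterers, up to logarithms, with no high-frequency limit. In the plane, at every fixed frequency, no method can improve the exponent $3/2$. For a single arbitrary target in three dimensions, we obtain $n^2/\log^2$ scatterers down to the diffraction limit. We also prove the restricted isometry property of order $n^{3/2}$, up to logarithms, for the scattering matrix of Hügel, Rauhut and Strohmer.

## 1. Setting and results

### 1.1 The model

We use Fannjiang's MIMO Born model [1]. Let $d\in\{2,3\}$. The scatterers lie on $\ell J$, where $J\subset\mathbb Z^d$ has $m\ge2$ points. The wavenumber is $\omega$, and $R=\omega\ell\ge1$.

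The incident directions $u_1,\dots,u_p$ and observation directions $v_1,\dots,v_n$ are independent, with respective laws $\alpha$ and $\beta$. Both laws have Lipschitz densities on $S^{d-1}$. Limited apertures are allowed. For $x\in\mathbb C^J$, put
$$f_x(\xi)=\sum_jx_je^{i\xi\cdot j},\qquad (\Psi x)_{kl}=\frac{f_x(R(u_k-v_l))}{\sqrt{np}}.$$
Thus $\Psi$ is the matrix of [1], normalized to have unit columns. Given data $Y$ with $\|Y-\Psi x\|_2\le\eta$, let $\hat x$ be any solution of
$$\min\|z\|_1\quad\text{subject to}\quad\|\Psi z-Y\|_2\le\eta .$$
For $1\le s\le m$, let $\sigma_s(x)$ be the $\ell^1$ distance from $x$ to the $s$-sparse vectors. Throughout, $0<\varepsilon<1/2$ and
$$\mathcal L=\log(emnp/\varepsilon).$$

### 1.2 Previous results

**One target at a time.** Fannjiang's main theorem [1, Theorem 3] recovers a target with random support and random phases. For general apertures in the plane, it allows sparsity of order
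$$\frac{\min(R,p/\log m)\,\min(R,n/\log m)}{\log m}.$$
Its probability bound is close to one only when $m\gg(np)^5$.

Hügel, Rauhut and Strohmer [2] recover any fixed target with $s\lesssim n^2/\log^2(m/\varepsilon)$. They use a paraxial model with $n$ transceivers, whose columns are exactly orthogonal in expectation. Rossi, Haimovich and Eldar [3] obtain the analogous count for MIMO radar, also under exact isotropy.

**All targets at once.** For $n=p$, the coherence estimates of [1, 3] allow at most order $n/\log m$ scatterers. At fixed frequency, the estimate of [1] allows only boundedly many.

In isotropic models, one can also apply the restricted isometry property (RIP) for independent rows to a single transmitter; see [4], and [5] for recent sharp logarithms. This again gives at most order $n$. The RIP for the scattering matrix is posed as an open problem in [2]. To my knowledge, no superlinear order was known for these matrices. The probabilistic Khatri–Rao results [6, 7] require independent columns and do not apply.

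**Other designs.** Stable off-grid recovery at fixed frequency is proved in [8], and identifiability without stability in [9]. Both use an independent pair of directions for each datum, so the number of incident waves is at least of order $s$.

### 1.3 New results

Define the Lipschitz weight $0\le w\le1$ by
$$w(u,v)=|\det(u,v)|\quad(d=2),\qquad w(u,v)=|u-v|/2\quad(d=3).$$
Push $w\,d\alpha\,d\beta$ forward to $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ by $(u,v)\mapsto R(u-v)$. Let $\rho$ be its density with respect to Haar probability measure. Our only frequency hypothesis is
$$\rho\ge c_0>0.\tag{H}$$
Lemma 6 shows that (H) holds, with $c_0$ independent of $R$, in two cases:

- for any $\alpha,\beta$, when $R\ge R_0(\alpha,\beta)$;
- for positive densities, when $R\ge\pi\sqrt d/2$, that is, when $\ell$ is at least $\sqrt d/4$ wavelengths.

The second threshold is the diffraction limit. Below it, a neighbourhood of the frequency $(\pi,\dots,\pi)$ is never measured.

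Put
$$\Lambda_s=1+s^{2/3}R^{-4/9}\quad(d=2),\qquad \Lambda_s=1+s^{1/2}R^{-3/4}\quad(d=3).$$
Except in Theorem 2 and its proof, constants depend only on $\alpha,\beta,c_0$.

**Theorem 1 (all targets).** Assume (H) and
$$\min(n,p)\ge C\Lambda_s\mathcal L^4,\qquad \max(n,p)\sqrt{\min(n,p)}\ge Cs\mathcal L^{9/2}.$$
With probability at least $1-\varepsilon$, simultaneously for all $x$ and all admissible noise,
$$\|\hat x-x\|_2\le C\big(\eta+\sigma_s(x)/\sqrt s\big).$$
In particular, this holds whenever $s\le c\min(n,p)^{3/2}/\mathcal L^6$.

Let $\nu_s(\Psi)$ be the minimum of $\|\Psi x\|_2$ over $s$-sparse unit vectors.

**Theorem 2 (the exponent is sharp).** Let $d=2$, fix $R$, and suppose that $J$ contains a square of $(2s+1)^2$ lattice points. Then
$$\mathbb E\,\nu_s(\Psi)^2\le C_{R,\alpha,\beta}\Big(\frac{\min(n,p)}{s^{2/3}}+\frac1{s^{1/3}}\Big).$$

Suppose some decoder has error at most $K\eta$ for all $s$-sparse targets and all noise of size $\eta$. Then $K\ge1/\nu_s(\Psi)$, because the data $Y=0$ are compatible with both $x$ and $-x$ at noise level $\|\Psi x\|_2$. Hence $K\to\infty$ in probability when $s/\min(n,p)^{3/2}\to\infty$.

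Thus **in the plane, at any fixed frequency satisfying (H), the threshold for uniform stable recovery is $\min(n,p)^{3/2}$, up to logarithms.**

**Theorem 3 (one arbitrary target).** Assume (H) and
$$np\ge Cs\mathcal L^2,\qquad \min(n,p)\ge C\Lambda_s\mathcal L .$$
For each fixed $x$, with probability at least $1-\varepsilon$, all admissible noise gives
$$\|\hat x-x\|_2\le C\big(\sqrt s\,\eta+\sigma_s(x)\big).$$

For $n=p$, this gives $s\asymp n^2/\mathcal L^2$ at every frequency satisfying (H) in three dimensions. In the plane it gives the same count once $R\ge n^{3/4}$, whereas the bound of [1] saturates only at $R\gtrsim n/\log m$. There is no randomness in the target and no lower bound on $m$.

For the isotropic models, let $\delta_s$ denote the usual restricted isometry constant, and let $\circ$ denote the entrywise product. Call a random vector $a\in\mathbb C^m$ *flat isotropic* if all $|a_j|=1$ and $\mathbb Eaa^*=I$.

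**Theorem 4 (RIP for isotropic arrays).** Let $0<\delta<1$. Let $a_k$ and $b_l$ be mutually independent copies of flat isotropic vectors $a$ and $b$. Suppose
$$n\ge C\delta^{-2}\mathcal L^4\big(1+s\sqrt{\mathcal L/p}\big).$$
Each of the following matrices has $\delta_s\le\delta$ with probability at least $1-\varepsilon$:

(a) the matrix with rows $(a_k\circ b_l)^*/\sqrt{np}$, for $k\le p$ and $l\le n$;

(b) the matrix with rows $(a_k\circ a_l)^*/n$, for $k,l\le n$, when $p=n$ and $a\circ a$ is also isotropic.

Part (b) covers the random scattering matrix of [2].

**Scope.** All results concern the Born model on a grid. I do not prove the RIP of order $n^2/\mathrm{polylog}$ asked about in [2]. Sharpness of Theorem 1 is proved only for $d=2$ and fixed $R$. For very unbalanced arrays, the random-target range of [1] is not contained in Theorem 3.

### 1.4 Notation and standard tools

For a Hermitian matrix $M$, let $\|M\|$ be its operator norm and $\|M\|_{\max}$ its largest entry in modulus. Put
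$$|M|_s=\sup\{|x^*Mx|:\ \|x\|_2=1,\ x\text{ is }s\text{-sparse}\}.$$
Then $|M|_s\le s\|M\|_{\max}$. The symbols $\zeta_k,\zeta_l'$ denote independent random signs.

We use symmetrization, the scalar inequalities of Hoeffding, Bernstein and Khintchine, and two further inequalities.

*Matrix Bernstein* [14], in moment form. Let $X_k$ be i.i.d. positive semidefinite matrices of size at most $m$, with $\|X_k\|\le b$. For $q\ge\log(em)$,
$$\Big(\mathbb E\Big\|\frac1n\sum_{k\le n}X_k-\mathbb EX_1\Big\|^q\Big)^{1/q}\lesssim\sqrt{\frac{bq\|\mathbb EX_1\|}{n}}+\frac{bq}n.\tag{1}$$

*Rosenthal's inequality* [15]. For independent $X_k\ge0$ and $r\ge1$,
$$\mathbb E\Big(\sum X_k\Big)^r\le C^r\Big[\Big(\sum\mathbb EX_k\Big)^r+r^r\sum\mathbb EX_k^r\Big].\tag{2}$$

Replacing $\varepsilon$ by a constant fraction of itself changes only constants. We do this without comment.

## 2. A sampling theorem for positive matrices

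We will treat all measurements at one receiver as a single random positive matrix. The main tool is the following theorem.

**Theorem 5.** Let $(M_k,N_k)$, $k\le n$, be i.i.d. pairs of positive semidefinite $m\times m$ matrices with
$$\|N_k\|\le\Lambda,\qquad\|M_k-N_k\|_{\max}\le\Lambda/s,\qquad|\mathbb EM_1|_s+\|\mathbb EN_1\|\le D.$$
Let $\mathcal L\ge\log(emn/\varepsilon)$. With probability at least $1-\varepsilon$,
$$\Big|\frac1n\sum_kM_k-\mathbb EM_1\Big|_s\lesssim\sqrt{\frac{D\Lambda\mathcal L^4}{n}}+\frac{\Lambda\mathcal L^4}n.$$

The case of rank-one $M_k$ and $N_k=0$ is the setting of Rudelson and Vershynin [4], whose symmetrization and self-bounding scheme we follow. The new step is to apply Maurey's empirical method to the quadratic forms themselves, which exploits the small entries of $M_k-N_k$.

*Proof.* Put $E_k=M_k-N_k$. In Steps 1–3 the matrices are fixed. For an $s$-sparse unit vector $x$, write
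$$e_k(x)=x^*E_kx,\qquad\lambda_k=x^*(M_k+N_k)x,\qquad V=\Big|\sum_k(M_k+N_k)\Big|_s.$$
Then $\sum_k\lambda_k\le V$ and $|e_k(x)|\le\min(\lambda_k,\Lambda)$.

Choose $S\supset\operatorname{supp}x$ with $|S|=s$. Positivity and $|M_k|_s\le2\Lambda$ give
$$\|(E_kx)_S\|_2\le\sqrt{2\Lambda\,x^*M_kx}+\sqrt{\Lambda\,x^*N_kx}\le\sqrt{3\Lambda\lambda_k}.\tag{3}$$

**Step 1: random approximation.** Choose $j\in S$ with probability $\pi_j=(|x_j|^2+1/s)/2$. Then $|x_j|/\pi_j\le\sqrt s$ and $|x_j|^2/\pi_j\le2$.

Round the real and imaginary parts of $x_j/\pi_j$ randomly and without bias to neighbouring integers. Let $X$ be the vector with this value at $j$ and zeros elsewhere. For every vector $g$,
$$\mathbb EX=x,\qquad\|X\|_1\le3\sqrt s,\qquad\mathbb E|g^*X|^2\le3\|g_S\|_2^2 .$$
Moreover, $X$ lies in a set of at most $49m^2$ vectors that does not depend on $x$.

Let $y,y'$ be independent averages of $t$ independent copies of $X$, and put $\Delta=\Lambda\mathcal L/t$. We have
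$$y^*E_ky'-e_k(x)=(y-x)^*E_kx+x^*E_k(y'-x)+(y-x)^*E_k(y'-x).$$
The variable $X^*E_kx$ is bounded by $3\Lambda$ and, by (3), has variance at most $9\Lambda\lambda_k$. Bernstein's inequality therefore bounds the first two terms by $C(\sqrt{\lambda_k\Delta}+\Delta)$.

Each coordinate of $E_kX$ is bounded by $3\Lambda/\sqrt s$. Hoeffding's inequality gives
$$\|E_k(y'-x)\|_\infty\lesssim\Lambda\sqrt{\mathcal L/(st)}.$$
Conditionally on $y'$, Hoeffding's inequality for $y$ then bounds the third term by $C\Delta$.

With large enough constants, these bounds hold for all $k$ with positive probability. Hence some pair $(y,y')$ satisfies
$$|y^*E_ky'-e_k(x)|\le C_1(\sqrt{\lambda_k\Delta}+\Delta)\quad\text{for all }k.\tag{4}$$

**Step 2: thresholding.** Put $g_k=y^*E_ky'$ if this number has modulus greater than $(2C_1+1)\Delta$. Otherwise put $g_k=0$.

If $\lambda_k\le\Delta$, then (4) forces $g_k=0$, so $|g_k-e_k(x)|\le\lambda_k\le\sqrt{\lambda_k\Delta}$. If $\lambda_k>\Delta$, then (4) gives $|g_k-e_k(x)|\lesssim\sqrt{\lambda_k\Delta}$. Thus
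$$\|g-e(x)\|_2\lesssim\sqrt{\Lambda\mathcal LV/t}.\tag{5}$$
The vector $g$ is determined by $(y,y')$. As $x$ varies, it takes at most $e^{Ct\mathcal L}$ values.

**Step 3: chaining.** Use (5) for $t=1,2,4,\dots$, stopping at the first $t\ge n$. Note that $\|e(x)\|_2^2\le\Lambda V$.

The increment at scale $t$, including the initial approximant at $t=1$, ranges over at most $e^{Ct\mathcal L}$ vectors of length $O(\sqrt{\Lambda\mathcal LV/t})$. Put $q=\mathcal L$. By the subgaussian tail bound, the maximum of the corresponding sign sums has $L^q$ norm $O(\mathcal L\sqrt{\Lambda V})$.

By Cauchy–Schwarz, the final remainder contributes $O(\sqrt{\Lambda\mathcal LV})$. There are $O(\mathcal L)$ scales, so
$$\Big(\mathbb E_\zeta\Big|\sum_k\zeta_kE_k\Big|_s^q\Big)^{1/q}\lesssim\mathcal L^2\sqrt{\Lambda V}.\tag{6}$$

**Step 4: self-bounding.** Now let the matrices be random, and put
$$Z=\Big|\sum_k(E_k-\mathbb EE_k)\Big|_s+2\Big\|\sum_k(N_k-\mathbb EN_k)\Big\|.$$
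Then $V\le nD+Z$. Symmetrization, (6) and (1) give
$$\|Z\|_{L^q}\lesssim\mathcal L^2\sqrt{\Lambda(nD+\|Z\|_{L^q})}+\Lambda\mathcal L .$$
Therefore $\|Z\|_{L^q}\lesssim\mathcal L^2\sqrt{\Lambda nD}+\Lambda\mathcal L^4$. Since $|\sum_k(M_k-\mathbb EM_k)|_s\le Z$, Markov's inequality completes the proof. ∎

### Proof of Theorem 4

(a) Let $G=p^{-1}\sum_ka_ka_k^*$. Its diagonal entries equal one. By Hoeffding's inequality, $\|G-I\|_{\max}\lesssim\sqrt{\mathcal L/p}$ with probability at least $1-\varepsilon/2$.

Condition on such $a_1,\dots,a_p$. Apply Theorem 5 with
$$M_l=\operatorname{diag}(b_l)\,G\,\operatorname{diag}(b_l)^*,\qquad N_l=I,\qquad\Lambda=1+Cs\sqrt{\mathcal L/p}.$$
We have $\mathbb EM_l=I$, and $n^{-1}\sum_lM_l$ is the Gram matrix in question. This proves (a).

(b) For $T\subset\{1,\dots,n\}$ of size $\lfloor n/2\rfloor$, let $\Gamma_T$ be the normalized Gram matrix of the rows indexed by $T\times T^c$. Let $\Gamma_0$ be that of the rows $(k,k)$. The full Gram matrix is
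$$\tfrac1n\Gamma_0+(1-\tfrac1n)\operatorname{avg}_T\Gamma_T .$$
By Hoeffding's inequality, $n^{-1}|\Gamma_0-I|_s\le Cs\sqrt{\mathcal L}\,n^{-3/2}\le\delta/3$ with probability at least $1-\varepsilon/2$.

By (a), each $T$ satisfies $|\Gamma_T-I|_s\le\delta/3$ except with probability $\varepsilon\delta/(6s)$. This changes $\mathcal L$ only by a constant factor, since $\delta\ge n^{-1/2}$ and $s\le m$. Also, $|\Gamma_T-I|_s\le s$ always. Hence
$$\mathbb E\operatorname{avg}_T\big(|\Gamma_T-I|_s-\delta/3\big)_+\le\varepsilon\delta/6.$$
Markov's inequality and the triangle inequality give (b). ∎

## 3. The geometry of the measurements

Write $\varphi(\xi)=(e^{-i\xi\cdot j})_{j\in J}$ and $P(\xi)=\varphi(\xi)\varphi(\xi)^*$. Then $x^*P(\xi)x=|f_x(\xi)|^2$.

**Lemma 6.** We have $\rho\le C$ for all $R\ge1$, and (H) holds in the two cases listed in §1.3.

*Proof.* The map $(u,v)\mapsto u-v$ sends $w\,du\,dv$ to a constant multiple of Lebesgue measure on the ball of radius 2. For $d=2$, the map is two-to-one almost everywhere with Jacobian $w$; this is the weight of filtered backpropagation [17]. For $d=3$, the image is rotation invariant, and before weighting $r=|u-v|$ has density proportional to $r$.

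A coset of $2\pi\mathbb Z^d$ has $O(R^d)$ points in the ball of radius $2R$. This gives $\rho\le C$. If $2R\ge\pi\sqrt d$, that ball contains $[-\pi,\pi]^d$, and the number of points is at least $cR^d$. This proves (H) for positive densities.

In general, choose $u\ne\pm v$ at which the respective densities are positive. The difference map is a submersion there, so the image of $w\,d\alpha\,d\beta$ has density bounded below on some ball. For large $R$, the $R$-fold dilate of that ball contains at least $cR^d$ points of every coset. ∎

Under (H), Parseval's identity gives
$$c_0I\preceq\Sigma:=\mathbb E\,w(u,v)P(R(u-v))\preceq CI.\tag{7}$$

Let $\kappa_L\ge0$ be the product Fejér kernel, with $\hat\kappa_L(j)=\prod_i(1-|j_i|/L)_+$. For $M=\int P\,d\mu$ with $\mu\ge0$, define
$$M^{(L)}=\int P(\xi)(\kappa_L*\mu)(\xi)\,d\xi .$$
This matrix is positive semidefinite and has norm at most $\|\kappa_L*\mu\|_\infty$. Its entries are $\hat\kappa_L(j-j')M_{jj'}$.

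The next lemma is a lattice form of the splitting in Tomas's restriction argument [10]. See [11] for another use of restriction theory in signal recovery.

**Lemma 7.** There is an integer $L=L(s,R)$ with the following property. Let $g\ge0$ on $S^{d-1}$ have supremum and Lipschitz constant $O(1)$, and let $M=\int g(u)P(\xi_0\pm Ru)\,du$ for any $\xi_0$. Then
$$\|M^{(L)}\|\lesssim\Lambda_s,\qquad\|M-M^{(L)}\|_{\max}\lesssim\Lambda_s/s.$$
In particular, $|M|_{2s}\lesssim\Lambda_s$.

*Proof.* Put $\gamma=(d-1)/2$ and $\tau=R^{-(d-1)/(d+1)}$. We use the classical estimate
$$\Big|\int g(u)e^{it\cdot u}du\Big|\lesssim(1+|t|)^{-\gamma}.\tag{8}$$
For $d=2$, this is van der Corput's lemma. For $d=3$, take the polar axis along $t$, integrate in longitude, and integrate by parts once.

Since $1-\hat\kappa_L(j)\lesssim\min(1,|j|/L)\le(|j|/L)^\gamma$, estimate (8) gives
$$\|M-M^{(L)}\|_{\max}\lesssim(RL)^{-\gamma}.\tag{9}$$

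Let $\mu$ be the law of $Ru$ on $\mathbb T^d$ for uniform $u$. We claim that every ball of radius $r\le1$ satisfies
$$\mu(B(\xi,r))\lesssim r^d+\tau r^{d-1}.\tag{10}$$
The argument is the classical one for counting lattice points near a sphere.

Suppose first that $r\ge\tau$, and put $H=\lceil1/r\rceil$. Since $\kappa_H\gtrsim H^d$ on $B(0,r)$, estimate (8) gives
$$\mu(B(\xi,r))\lesssim H^{-d}\sum_{|j|_\infty<H}|\hat\mu(j)|\lesssim r^d(1+R^{-\gamma}H^{d-\gamma})\lesssim r^d.$$

Now let $r<\tau$. Let $Q$ be the number of points of $\xi+2\pi\mathbb Z^d$ within distance $r$ of $RS^{d-1}$. The balls of radius $2\tau$ around these points are disjoint. Each contains a cap of normalized measure $\gtrsim(\tau/R)^{d-1}$. The first case therefore gives $Q(\tau/R)^{d-1}\lesssim\tau^d$. Hence $\mu(B(\xi,r))\lesssim Q(r/R)^{d-1}\lesssim\tau r^{d-1}$, proving (10).

On $[-\pi,\pi]^d$ we have $\kappa_L(\xi)\lesssim L^d\prod_i(1+L|\xi_i|)^{-2}$. Summing over cubes of side $1/L$ and using (10), we obtain
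$$\|M^{(L)}\|\lesssim\|\kappa_L*\mu\|_\infty\lesssim1+\tau L.\tag{11}$$
Take $L=\lceil(sR^{-\gamma}/\tau)^{1/(1+\gamma)}\rceil$. Then $\tau L\le\Lambda_s$ and $s(RL)^{-\gamma}\le\Lambda_s$, so (9) and (11) prove the lemma. ∎

Lemma 7 applies, uniformly in $u$ and $v$, to
$$A(u)=\int w(u,v)P(R(u-v))\,d\beta(v),\qquad B(v)=\int w(u,v)P(R(u-v))\,d\alpha(u).$$
Both have mean $\Sigma$. Their smoothed versions have mean $\Sigma^{(L)}$, whose norm is at most $\|\rho\|_\infty$.

We also put
$$M(v)=\frac1p\sum_kw(u_k,v)P(R(u_k-v)),\qquad\Sigma_1=\mathbb E_vM(v)=\frac1p\sum_kA(u_k).$$
Let $W$ be the diagonal matrix with entries $\sqrt{w(u_k,v_l)}$. Then $\|W\|\le1$ and
$$(W\Psi)^*W\Psi=\frac1n\sum_lM(v_l).\tag{12}$$

## 4. Proof of Theorem 1

By symmetry, assume $p\le n$. Apply Theorem 5 to the pairs $(A(u_k),A(u_k)^{(L)})$. Since $p\ge C\Lambda_s\mathcal L^4$, with probability at least $1-\varepsilon/3$,
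$$|\Sigma_1-\Sigma|_s\le c_0/4.\tag{13}$$

With probability at least $1-\varepsilon/3$, we also have
$$\sup_v\|M(v)-B(v)\|_{\max}\lesssim\sqrt{\mathcal L/p}.\tag{14}$$
To see this, remove the factor $e^{iRv\cdot(j-j')}$ from the $(j,j')$ entry. What remains is a centred average of $p$ bounded independent variables, and it is $O(1)$-Lipschitz in $v$. Apply Hoeffding's inequality to all entries on a $1/p$-net of the sphere.

Condition on $u_1,\dots,u_p$ satisfying (13) and (14). The pairs $(M(v_l),B(v_l)^{(L)})$ satisfy the hypotheses of Theorem 5 with
$$D=O(1),\qquad\Lambda=C\big(\Lambda_s+s\sqrt{\mathcal L/p}\big).$$
By assumption, $n$ exceeds a large multiple of $\Lambda\mathcal L^4$. With conditional probability at least $1-\varepsilon/3$, the matrix (12) is therefore within $c_0/4$ of $\Sigma_1$ in $|\cdot|_s$. By (7),
$$a\|h\|_2\le\|W\Psi h\|_2\le b\|h\|_2\tag{15}$$
for all $s$-sparse $h$, where $a,b>0$ do not depend on $s$.

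The rest is the standard deduction of recovery from a restricted isometry. Fix an integer $K\ge4(1+b/a)^2$. After enlarging $C$, we may assume (15) for sparsity $\min(m,(K+1)s)$.

Let $h=\hat x-x$, and let $S$ index the $s$ largest entries of $x$. Feasibility and minimality give
$$\|W\Psi h\|_2\le2\eta,\qquad\|h_{S^c}\|_1\le\sqrt s\,\|h\|_2+2\sigma_s(x).$$
Split $S^c$ into blocks $T_1,T_2,\dots$ of size $Ks$, in decreasing order of $|h_j|$. Then $\sum_{i\ge2}\|h_{T_i}\|_2\le\|h_{S^c}\|_1/\sqrt{Ks}$. Applying (15) to $h_{S\cup T_1}$ and to the other blocks gives
$$\|h\|_2\le\frac{2\eta}a+\Big(1+\frac ba\Big)\frac{\|h_{S^c}\|_1}{\sqrt{Ks}}\le\frac{2\eta}a+\frac{\|h\|_2}2+\frac{\sigma_s(x)}{\sqrt s}.$$
This proves the theorem. ∎

## 5. Proof of Theorem 2

In this section constants may depend on $R$. By symmetry, it suffices to prove the bound with $p$ in place of $\min(n,p)$. Put
$$L=s^{2/3},\qquad\delta=L^{-1/2},\qquad\vartheta=p/L+L^{-1/2}.$$
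Since $\nu_s\le1$, we may assume that $p\le L$ and that $s$ is large.

All sampled frequencies lie on the $p$ circles $R(u_k-S^1)$. We take a bump of radius $\delta$ and subtract strips of width $1/L$ along these circles. The strips fall into boundedly many nearly parallel families. As in Knapp's example, the Fourier coefficients of each family concentrate on an $L\times\sqrt L$ rectangle.

**Choice of centre.** Choose $\xi_0\in\mathbb R^2$ such that:

1. no point of $\xi_0+2\pi\mathbb Z^2$ has modulus $0$ or $2R$;
2. no circle $R(u-S^1)$, with $u\in S^1$, contains two points of $\xi_0+2\pi\mathbb Z^2$.

Almost every $\xi_0$ works. Indeed, if $R(u-v)$ and $R(u-v')$ violate the second condition, then $v-v'$ is a nonzero element of $(2\pi/R)\mathbb Z^2$. This leaves finitely many choices of $v$, so $\xi_0$ lies in a countable union of circles.

List the finitely many solutions $(z^i,u^i,v^i)\in\mathbb Z^2\times S^1\times S^1$ of
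$$\xi_0+2\pi z=R(u-v).$$
The two conditions imply that $u^i\ne\pm v^i$ and that the $u^i$ are distinct. Define
$$D_i(\xi,u)=|\xi+2\pi z^i-Ru|-R.$$
At $(\xi_0,u^i)$, this function vanishes and has $\xi$-gradient $-v^i$. Its derivative in $u$ along the circle is nonzero there. Choose disjoint small arcs $U_i$ around the $u^i$, on which this derivative stays bounded away from zero for $\xi$ near $\xi_0$.

Let $\Omega$ be the disc of radius $\delta$ around $\xi_0$. For small $\delta$, the following two facts hold.

**(i)** For $\xi\in\Omega$, the set $\{u\in U_i:|D_i(\xi,u)|\le1/L\}$ has $\alpha$-measure $O(1/L)$ and lies within $O(\delta)$ of $u^i$.

**(ii)** If $R(u-v)=\xi+2\pi z$ with $\xi\in\Omega$, then $z=z^i$ and $u\in U_i$ for some $i$. In particular, $D_i(\xi,u)=0$. The event $R(u-v)\in\Omega+2\pi\mathbb Z^2$ has probability $O(\delta^2)$.

Fact (i) follows from the derivative bound. Fact (ii) follows from compactness and the nonvanishing Jacobian at each $(u^i,v^i)$.

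**The test function.** Fix smooth bumps $\chi_0$ and $\psi$ with values in $[0,1]$, equal to 1 at the origin, and supported in the unit disc and in $[-1,1]$ respectively. Put
$$\chi(\xi)=\chi_0\Big(\frac{\xi-\xi_0}\delta\Big),\qquad G_i(\xi)=\chi(\xi)\sum_{k:\,u_k\in U_i}\psi\big(LD_i(\xi,u_k)\big),\qquad f=\chi-\sum_iG_i.$$
We regard these as functions on $\mathbb T^2$.

For $\xi\in\Omega$, let $X(\xi)$ count the $k$ for which some $i$ has $u_k\in U_i$ and $|D_i(\xi,u_k)|\le1/L$. By (i), this is a binomial variable with mean $O(p/L)$. Thus $\mathbb EX(\xi)^2\lesssim p/L$, and
$$\mathbb E\|f-\chi\|_{L^2}^2\lesssim\delta^2p/L.\tag{16}$$

At a sampled frequency $R(u_k-v_l)$ in $\Omega+2\pi\mathbb Z^2$, the term with index $k$ cancels $\chi$ exactly, by (ii). The other incident directions are independent of $(u_k,v_l)$. Conditioning on this pair gives
$$\mathbb E|f(R(u_k-v_l))|^2\lesssim\delta^2p/L.\tag{17}$$

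**Its Fourier coefficients.** Fix $i$. Let $\partial_1$ and $\partial_2$ denote differentiation along $v^i$ and $(v^i)^\perp$.

The function $\partial_2D_i$ vanishes at $(\xi_0,u^i)$. By (i), it is therefore $O(\delta)$ on the support of each summand of $G_i$. Since $L\delta=1/\delta$, the product and chain rules give
$$|\partial_1^a\partial_2^bG_i|\lesssim L^a\delta^{-b}X\mathbf 1_\Omega\qquad(a,b\in\{0,1\}).$$
Put $Q_j=(1+L^{-2}|j\cdot v^i|^2)(1+\delta^2|j\cdot(v^i)^\perp|^2)$. Parseval's identity and comparison with an integral give, respectively,
$$\mathbb E\sum_{j\in\mathbb Z^2}Q_j|\hat G_i(j)|^2\lesssim\delta^2p/L,\qquad\sum_{j\in\mathbb Z^2}Q_j^{-1}\lesssim L/\delta=s.$$
By Cauchy–Schwarz, $\mathbb E\|\hat G_i\|_1^2\lesssim s\delta^2p/L$. Also $\|\hat\chi\|_1^2\lesssim1=s\delta^2L^{-1/2}$. Therefore
$$\mathbb E\|\hat f\|_1^2\lesssim s\delta^2\vartheta.\tag{18}$$

**A sparse vector.** Translating $J$ only multiplies the rows of $\Psi$ by phases. We may thus assume $J\supset\{|j|_\infty\le s\}$. Let $h$ be the restriction of $\hat f$ to this square.

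The derivatives of $f$ of order 12 are $O(L^{13})$. Hence
$$\|\hat f-h\|_1\lesssim L^{13}s^{-10}=L^{-2}\le\delta\sqrt\vartheta .$$

Sample $s$ indices independently with probabilities $|h_j|/\|h\|_1$. Let $x$ be the average of the corresponding coordinate vectors, each multiplied by $\|h\|_1\operatorname{sgn}h_j$; take $x=0$ if $h=0$. Then $x$ is $s$-sparse. Conditionally on the directions, every $\xi$ satisfies
$$\mathbb E|f_x(\xi)-f_h(\xi)|^2\le\|h\|_1^2/s.$$
Together with (16)–(18), this yields
$$\mathbb E\|\Psi x\|_2^2+\mathbb E\|x-\hat\chi\|_2^2\lesssim\delta^2\vartheta .$$
Finally, $\|\hat\chi\|_2=c\delta$ and $\nu_s\le1$, so
$$c\delta\,\nu_s\le\nu_s\|x\|_2+\|x-\hat\chi\|_2\le\|\Psi x\|_2+\|x-\hat\chi\|_2 .$$
Squaring and taking expectations gives $\mathbb E\nu_s^2\lesssim\vartheta$. ∎

## 6. Proof of Theorem 3

We use Gross's golfing scheme [12], including its rejection of unsuccessful batches, and an inexact dual certificate as in [13]. Here the residuals are allowed to leave the support of the target. Let $S$ index the $s$ largest entries of $x$.

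### Step 1: conditioning on $S$

Restrict all matrices to $S\times S$ and apply (1) three times. The following statements hold together with probability at least $1-\varepsilon/2$.

First, $\|A(u)\|\lesssim\Lambda_s$ and $p\ge C\Lambda_s\mathcal L$ give $\|\Sigma_1-\Sigma\|\le c_0/4$.

Second, $\|P(Ru)\|=s$, and Lemma 7 gives $\|\mathbb EP(Ru)\|\lesssim\Lambda_s$. Since $w\le1$,
$$\sup_v\|M(v)\|\le\Big\|\frac1p\sum_kP(Ru_k)\Big\|\lesssim\Lambda_s+\frac{s\mathcal L}p .$$

Third, condition on the incident directions. Since $n$ exceeds a large multiple of $(\Lambda_s+s\mathcal L/p)\mathcal L$, the matrix (12) is within $c_0/4$ of $\Sigma_1$.

Thus $\|\Psi h\|_2\ge c\|h\|_2$ for $h$ supported on $S$. The columns of $\Psi$ have unit length, so every $h\in\mathbb C^J$ satisfies
$$\|h\|_2\le C_2\big(\|\Psi h\|_2+\|h_{S^c}\|_1\big).\tag{19}$$

### Step 2: one batch

Let $y$ be $2s$-sparse. With $\xi=R(u-v)$, put
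$$F(u,v)=\frac{w(u,v)f_y(\xi)}{\rho(\xi)},\qquad G(u,v)=F(u,v)\varphi(\xi).$$
We use a version of $\rho$ that is at least $c_0$ everywhere. By the definition of $\rho$, we have $\mathbb EG=y$.

**Lemma 8.** There is a constant $K_1$ with the following property. Let $\theta\ge1$ and $q\ge\max(2,\mathcal L/\theta)$. Take $p'$ incident and $n'$ observation directions, where
$$\min(n',p')\ge K_1q\Lambda_s,\qquad n'p'\ge K_1q^2s.$$
Let $g$ be the average of $G$ over all $n'p'$ pairs. With probability at least $1-e^{-2q}$, the average of $|F|^2$ is $O(\|y\|_2^2)$, and $y-g=y_++r$ with
$$y_+\text{ being }2s\text{-sparse},\qquad\|y_+\|_2\le\frac{\|y\|_2}{16},\qquad r_S=0,\qquad\|r\|_\infty\le\frac{\theta\|y\|_2}{8\sqrt s}.$$

*Proof.* Assume $\|y\|_2=1$, and put $H=w|f_y(\xi)|^2$. Then $|F|^2\lesssim H$. By (7) and Lemma 7,
$$\mathbb EH\lesssim1,\qquad\mathbb E_uH\lesssim\Lambda_s,\qquad\mathbb E_vH\lesssim\Lambda_s,\qquad H\le2s.$$
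Let $\bar H$ be the batch average of $H$, and put $t=q/2$. Apply (2) in one family of directions and then in the other, as in [16]:
$$\mathbb E\bar H^t\le C^t\Big[1+t^t\Big(\frac{\Lambda_s}{n'}\Big)^{t-1}+t^t\Big(\frac{\Lambda_s}{p'}\Big)^{t-1}+t^{2t}\Big(\frac s{n'p'}\Big)^{t-1}\Big].$$
The bracket is at most $(1+t)^2$. Hence
$$\|\bar H\|_{L^{q/2}}\lesssim1.\tag{20}$$
By Jensen's inequality, the same bound holds for the conditional expectations of $\bar H$.

Define the norm
$$\|z\|_\theta=\min\big\{\|z'\|_2+\theta^{-1}\sqrt s\,\|z''\|_\infty:\ z=z'+z'',\ z''_S=0\big\}.$$
Consider $Z=\sum_k\zeta_kz_k$ or $Z=\sum_{k,l}\zeta_k\zeta_l'z_{kl}$, with deterministic vector coefficients. Put $a=1/2$ in the first case and $a=1$ in the second. Let
$$b^2=\max_{|T|\le2s}\mathbb E\|Z_T\|_2^2 .$$
We claim that
$$(\mathbb E\|Z\|_\theta^q)^{1/q}\lesssim q^ab.\tag{21}$$

To prove this, let $T$ consist of $S$ and the $s$ coordinates of largest variance. Khintchine's and Minkowski's inequalities bound the $L^q$ norm of $\|Z_T\|_2$ by $Cq^ab$.

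Every other coordinate has variance at most $b^2/s$. Khintchine's inequality at exponent $q+\mathcal L$ therefore bounds the $L^q$ norm of $\|Z_{T^c}\|_\infty$ by $C(q+\mathcal L)^ab/\sqrt s$. Since $\theta^{-1}(q+\mathcal L)^a\le(2q)^a$, the claim follows.

Now use the Hoeffding decomposition
$$g-y=\frac1{p'}\sum_k\big(\mathbb E_vG(u_k,v)-y\big)+\frac1{n'}\sum_l\big(\mathbb E_uG(u,v_l)-y\big)+\frac1{n'p'}\sum_{k,l}\big[(1-\mathbb E_u)(1-\mathbb E_v)G\big](u_k,v_l).$$
Symmetrize each of the first two sums once and the last sum twice. This removes the centring operators. We then apply (21) conditionally on the directions.

For a $2s$-sparse unit vector $h$, Cauchy–Schwarz and Lemma 7 give
$$|h^*\mathbb E_vG|^2\lesssim(\mathbb E_vH)\,h^*A(u)h\lesssim\Lambda_s\mathbb E_vH.$$
So the first sum has $b^2\lesssim(\Lambda_s/p')\,\mathbb E[\bar H\mid u_1,\dots,u_{p'}]$. The second sum is symmetric. The third has $b^2\lesssim s\bar H/(n'p')$. By (20),
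$$(\mathbb E\|g-y\|_\theta^q)^{1/q}\lesssim\sqrt{\frac{q\Lambda_s}{p'}}+\sqrt{\frac{q\Lambda_s}{n'}}+q\sqrt{\frac s{n'p'}}\lesssim K_1^{-1/2}.$$

For large $K_1$, Markov's inequality gives $\|g-y\|_\theta\le1/16$ and $\bar H\le C$ with the required probability. Take an optimal decomposition $y-g=z'+z''$. Let $y_+$ retain the entries of $z'$ on $S$ and its $s$ largest entries. Each discarded entry is at most $1/(16\sqrt s)$ in modulus. Adding the discarded entries to $z''$ gives $r$. ∎

### Step 3: the certificate

Put $y_0=\operatorname{sgn}(x_S)$. Let $i_*$ be the least positive integer with $16^{-i_*}\sqrt s\le1/(2C_2)$. Then $i_*\lesssim\mathcal L$. For $0\le i<i_*$, set
$$\theta_i=2^i,\qquad q_i=\max(2,2^{-i}\mathcal L),\qquad p_i=\Big\lfloor\frac{q_ip}{K_2\mathcal L}\Big\rfloor,\qquad n_i=\Big\lfloor\frac{q_in}{K_2\mathcal L}\Big\rfloor,$$
where the constant $K_2$ is fixed below. If the constant in Theorem 3 is large enough in terms of $K_1$ and $K_2$, these sizes satisfy Lemma 8.

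Extend both families of directions to infinite i.i.d. sequences. At stage $i$, take fresh batches of sizes $p_i,n_i$ until the conclusion of Lemma 8 holds for $y_i$. This gives
$$y_i-g_i=y_{i+1}+r_i.$$

Let $T_i$ be the number of batches used at stage $i$. Conditionally on the past,
$$\mathbb Ee^{q_i(T_i-1)}\le\sum_{t\ge0}e^{-q_it}\le2.$$
Hence, with probability at least $1-\varepsilon/2$,
$$\sum_iq_iT_i\le\sum_iq_i+i_*\log2+\log(2/\varepsilon)\le K_2\mathcal L,$$
for a suitable $K_2$. On this event, only the original $p$ incident and $n$ observation directions are used.

We have $\|y_i\|_2\le16^{-i}\sqrt s$ and $\|r_i\|_\infty\le8^{-i-1}$. Define $\lambda_{kl}=\sqrt{np}\,F(u_k,v_l)/(n_ip_i)$ on the successful batch of stage $i$, with $F$ formed from $y_i$. Put $\lambda_{kl}=0$ elsewhere. Then $\Psi^*\lambda=\sum_ig_i$, and
$$\|\lambda\|_2^2\lesssim\sum_i\frac{np}{n_ip_i}\|y_i\|_2^2\lesssim\sum_i4^i\,256^{-i}s\lesssim s.$$
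Consequently,
$$y_0=\Psi^*\lambda+y_{i_*}+r,\qquad\|y_{i_*}\|_2\le\frac1{2C_2},\qquad r_S=0,\qquad\|r\|_\infty\le\frac17.\tag{22}$$

### Step 4: recovery

Let $h=\hat x-x$. Then $\|\Psi h\|_2\le2\eta$, and minimality gives
$$\|h_{S^c}\|_1\le|y_0^*h|+2\sigma_s(x).$$
By (22) and (19),
$$|y_0^*h|\le C\sqrt s\,\eta+\frac{\|h\|_2}{2C_2}+\frac{\|h_{S^c}\|_1}7\le C'\sqrt s\,\eta+\frac9{14}\|h_{S^c}\|_1 .$$
Therefore $\|h_{S^c}\|_1\lesssim\sqrt s\,\eta+\sigma_s(x)$. A final application of (19) proves the theorem. ∎
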